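\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\cdes}{cdes}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\Var}{Var}

\title{Carries, Shuffling and Root Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diaconis and Fulman showed that the carries in a sum of random integers
evolve like the number of descents in a repeatedly shuffled deck. We
extend this to every root system, and from one statistic to the whole
shuffle. Each positive root prescribes a sum, and the carries of all
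these sums together form a random walk on the Weyl group, up to a cut.
The same statement is false for every other finite real reflection
group. We also find a shuffle for every weighted sum and every set of
consecutive digits, answering a question of Nakano and Sadahiro.
\end{abstract}

\section{Introduction}\label{sec1}

Holte \cite{Holte} studied the Markov chain of carries produced by
adding $n$ numbers with random digits. Diaconis and Fulman \cite{DF1}
recognized his chain as one statistic of a much larger chain, riffle
shuffling. This paper shows that the larger chain is itself made of
carries, provided that several sums are computed at once.

Take $X=5827$ and $Y=3946$, and work out four sums in base $10$, one
column at a time. The carries out of the columns, numbered from the
right, are
\[
\begin{array}{r|cccc}
\text{column}&4&3&2&1\\ \hline
X+Y&0&1&0&1\\
2X+Y&1&2&1&2\\
3X+Y&2&3&1&2\\
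3X+2Y&2&4&1&3
\end{array}
\]
The four rows can take $2,3,4,5$ values, which leaves room for $120$
different columns. Only $12$ ever occur, and for long random $X,Y$ they
occur equally often. The reason is that the four sums, together with $X$
and $Y$, are the positive roots of $G_2$. The twelve columns stand for
the twelve symmetries of a hexagon, and successive columns perform a
random walk on this group.

Here is what was known about the correspondence between carries and
shuffles.
\begin{description}
\item[(K1)] The carries for $X_1+\cdots+X_n$ in base $b$ have the same
law, as a process, as the number of descents under repeated $b$-shuffles
of $n$ cards \cite[Theorems 2.1 and 3.1]{DF1}.
\item[(K2)] For odd $b$ there is a version for signed permutations
(type $B$), in which $(b-1)/2$ is added to every column \cite{DF2}.
\item[(K3)] Nakano and Sadahiro \cite{NS} allow any set of consecutive
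digits, and negative bases. Their chains depend on a rational parameter.
When it is an integer they match the carries with descents of colored
permutations, and they ask what happens when it is not.
\end{description}
The eigenvectors of Holte's matrix are studied further in
\cite{DF3,NT}. All of this concerns unweighted sums and the groups
$\Z_p\wr S_n$. We know of no earlier version for type $D$ or for an
exceptional group.

Two ingredients for general type are in the literature. Cellini
\cite{Ce} defined ``affine shuffles'' on every Weyl group, and Fulman
\cite{Fu} compared them in type $A$ with a riffle shuffle followed by a
cut. Lam and Postnikov \cite{LP} defined a circular descent number on
every Weyl group and showed that it measures the slices of a
parallelepiped, extending an argument of Stanley \cite{St}. In the
language used here, their theorem identifies the stationary distribution
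of the carries for the highest root. We rely on their picture
throughout.

Section \ref{sec2} defines the shuffles and states the main theorem,
which holds for all root systems, bases and starting points. Section
\ref{sec3} proves it and recovers \textbf{(K1)} and \textbf{(K2)}.
Section \ref{sec4} proves two converses: the theorem characterizes Weyl
groups among finite real reflection groups, and the ordinary number of
descents cannot be used outside types $A$ and $B$. Section \ref{sec5}
computes the separation distance exactly. Section \ref{sec6} treats
Cellini's shuffles and answers the question in \textbf{(K3)}.

\section{Shuffling in a Weyl Group}\label{sec2}

Bayer and Diaconis \cite{BD} describe a $b$-shuffle by the way that
$x\mapsto bx \pmod 1$ rearranges random points of the unit interval. The
same description makes sense for any root system. For the standard facts
below, see \cite[Chapter 4]{Hu} and \cite[Sections 2--5]{LP}.

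Let $\Phi$ be an irreducible crystallographic root system in a Euclidean
space $V$ of dimension $r$, with Weyl group $W$, simple roots
$\alpha_1,\dots,\alpha_r$ and positive roots $\Phi^+$. The non-reduced
system $BC_r$ is allowed; it has the same alcoves and coroot lattice as
$C_r$. Write $\beta(x)$ for the inner product of $\beta$ and $x$, and
\[
\beta=a_1(\beta)\alpha_1+\cdots+a_r(\beta)\alpha_r
\qquad(\beta\in\Phi^+).
\]
For the highest root $\theta$ put $a_i=a_i(\theta)$ and
$h=1+a_1+\cdots+a_r$. Let $\omega_1,\dots,\omega_r$ be the basis dual to
the simple roots. It spans the coweight lattice $L$, which is preserved
by $W$ and contains the coroot lattice $L_0$.

Call $x\in V$ \emph{regular} if no $\beta(x)$ is an integer. The
components of the set of regular points are the \emph{alcoves}. Thus two
regular points are in the same alcove exactly when all the integers
$\fl{\beta(x)}$ agree. The group $W\ltimes L$ permutes the alcoves, and
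$W\ltimes L_0$ does so simply transitively. One alcove is
\[
A=\{x:0<\beta(x)<1\text{ for all }\beta\in\Phi^+\}
 =\{x:\alpha_i(x)>0\text{ for all }i,\ \theta(x)<1\}.
\]
Let $C$ be the subgroup of $W$ whose elements take $A$ to a translate of
$A$ by $L$. Its order is $f=[L:L_0]$. In type $A$ it consists of the
cyclic shifts, so we call its elements \emph{cuts}. For regular $x$ put
\[
\pi(x)=\{w\in W: wx\in A+L\}.
\]
This is a single coset $Cw$. It depends only on the alcove of $x$, and
\begin{equation}\label{equiv}
\pi(x+t)=\pi(x),\qquad \pi(x)=\pi(wx)\,w\qquad(t\in L,\ w\in W).
\end{equation}

Fix $y\in A$ and an integer $b\ge2$. A \emph{$b$-shuffle} is the random
element $u\in W$ produced as follows.
\begin{itemize}
\item Choose $t$ uniformly from the $b^r$ classes of $L/bL$.
\item Choose $u$ uniformly from the coset $\pi((y+t)/b)$.
\end{itemize}
Call its law $Q_b$. It does not depend on $y$, because $(A+t)/b$ is a
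convex set of regular points. In type $A$ it is a riffle shuffle
followed by a uniform cut, as will be seen in Section \ref{sec3}.

Next come the carries. Let $b_1,b_2,\ldots\ge2$ be bases, not
necessarily equal. Let $X_1,\dots,X_r$ be numbers with independent
digits, the $j$th digit $X_{ij}$ of $X_i$ being uniform on
$\{0,\dots,b_j-1\}$. For $\beta\in\Phi^+$, the carries in the sum
$\sum_i a_i(\beta)X_i$ satisfy
\begin{equation}\label{carry}
\kappa_j^\beta=
\fl{\frac{\kappa_{j-1}^\beta+\sum_i a_i(\beta)X_{ij}}{b_j}}.
\end{equation}
The same digits are used for every root. Write
$\kappa_j=(\kappa_j^\beta)_{\beta\in\Phi^+}$.

Last come the descents. Let $d_\beta(w)$ be $1$ if $w\beta$ is negative
and $0$ otherwise. Put
\begin{equation}\label{stat}
k_\beta(w)=\sum_{i=1}^r a_i(\beta)\,d_{\alpha_i}(w)-d_\beta(w),
\qquad k(w)=(k_\beta(w))_{\beta\in\Phi^+}.
\end{equation}
The circular descent number of Lam and Postnikov is
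$\cdes(w)=k_\theta(w)+1$. Our main result identifies the two processes.

\begin{theorem}\label{main}
Let $\tau_0\in W$ be arbitrary, and let $\tau_j=u_j\tau_{j-1}$, where the
$u_j$ are independent $b_j$-shuffles. Start the carries at
$\kappa_0=k(\tau_0)$. Then the sequences
\[
(\kappa_0,\kappa_1,\kappa_2,\dots)\qquad\text{and}\qquad
(k(\tau_0),k(\tau_1),k(\tau_2),\dots)
\]
have the same law. Moreover, $k(w)=k(w')$ if and only if $Cw=Cw'$.
\end{theorem}

So the carries record everything about the shuffle except the cut. For
$G_2$, $F_4$, $E_8$ and $BC_r$ the group $C$ is trivial, and the carries
are a random walk on $W$ itself.

Formulas \eqref{carry} and \eqref{stat} make sense for any finite real
reflection group, once integers $a_i(\beta)$ have been chosen in some
way. One might hope that a good choice, with a suitable shuffle, would
cover the remaining groups. There is no such choice.

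\begin{theorem}\label{conv}
Let $W$ be an irreducible finite real reflection group of rank $r$, with
unit roots $\Phi$ and simple roots $\alpha_1,\dots,\alpha_r$. The
following are equivalent.
\begin{enumerate}
\item $W$ is a Weyl group.
\item There exist a base $b\ge2$, vectors $a(\beta)\in\Z^r$ for
$\beta\in\Phi^+$ with $a(\alpha_1),\dots,a(\alpha_r)$ the standard
basis, and a random walk $\tau_j$ from the identity whose steps generate
$W$, such that $k(\tau_j)$ has the law of $\kappa_j$ for each $j$. Here
$\kappa_0=0$ and all $b_j=b$.
\end{enumerate}
\end{theorem}

One might also hope to keep the ordinary number of descents,
$\des(w)=\sum_i d_{\alpha_i}(w)$, and change the arithmetic. Consider
any chain of the form
\begin{equation}\label{general}
\kappa_j=\fl{\frac{\kappa_{j-1}+v_1X_{1j}+\cdots+v_nX_{nj}+e}{b}},
\end{equation}
with $b\ge2$, positive integers $n,v_1,\dots,v_n$ and an integer $e$.
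Working with the digits $d,\dots,d+b-1$ corresponds to
$e=(\sum v_i-1)d$.

\begin{theorem}\label{ordinary}
Let $W$ be an irreducible finite real reflection group. There is a
random walk from the identity, with steps generating $W$, for which
$\des(\tau_j)$ is a chain of the form \eqref{general} if and only if $W$
has type $A$ or $B$.
\end{theorem}

\section{Bijective Methods}\label{sec3}

This section proves Theorem \ref{main}. The digits seen so far will be
stored as one point of the parallelepiped
\[
\Pi=\{x:0<\alpha_i(x)<1\text{ for all }i\}.
\]
Every regular point has exactly one $L$-translate in $\Pi$. The first
lemma reads descents off this point. It rests on the observation of
\cite[Lemma 6.1]{LP}, and takes the place of the bar map of \cite{DF1}.

\begin{lemma}\label{floor}
If $x\in\Pi$ is regular and $w\in\pi(x)$, then
$k_\beta(w)=\fl{\beta(x)}$ for all $\beta\in\Phi^+$.
\end{lemma}

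\begin{proof}
Write $x=w^{-1}z+t$ with $z\in A$ and $t\in L$. The number $(w\beta)(z)$
lies in $(0,1)$ if $w\beta$ is positive and in $(-1,0)$ otherwise. Hence
$\fl{\beta(x)}=\beta(t)-d_\beta(w)$. Taking $\beta=\alpha_i$ gives
$\alpha_i(t)=d_{\alpha_i}(w)$. Therefore
$\beta(t)=\sum_i a_i(\beta)d_{\alpha_i}(w)$.
\end{proof}

\begin{lemma}\label{cosets}
One has $k(w)=k(w')$ if and only if $Cw=Cw'$. The number of cosets is
$r!\,a_1\cdots a_r$.
\end{lemma}

\begin{proof}
Every coset $Cw$ equals $\pi(x)$ for some regular $x\in\Pi$, namely a
translate of $w^{-1}y$. Choose such points $x,x'$ for $w,w'$. If
$Cw=Cw'$, then Lemma \ref{floor} applied to $x$ gives $k(w)=k(w')$. If
$k(w)=k(w')$, the same lemma puts $x$ and $x'$ in one alcove, so that
$Cw=Cw'$. This also shows that the cosets are in bijection with the
alcoves in $\Pi$. Each of these has the volume of $A$, which is the
fraction $1/(r!\,a_1\cdots a_r)$ of the volume of $\Pi$.
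\end{proof}

The next lemma says that a new column of digits acts as a shuffle. The
bijection $t\mapsto t^*$ in its proof is the analog of the star map of
\cite{DF1}.

\begin{lemma}\label{step}
Let $x$ be regular, let $w\in\pi(x)$, and let $t$ be uniform on a set of
representatives of $L/bL$. Then $\pi((x+t)/b)$ has the law of $Cuw$,
where $u$ is a $b$-shuffle.
\end{lemma}

\begin{proof}
The point $(x+t)/b$ is regular because $x+t$ is. Write $wx=z+s$ with
$z\in A$ and $s\in L$, and put $t^*=s+wt$. The map $t\mapsto t^*$ is a
bijection of $L/bL$, so $t^*$ is uniform. By \eqref{equiv},
\[
\pi\Bigl(\frac{x+t}{b}\Bigr)=\pi\Bigl(\frac{z+t^*}{b}\Bigr)\,w .
\]
By the definition of $Q_b$, the coset $\pi((z+t^*)/b)$ has the law of
$Cu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The last assertion is Lemma \ref{cosets}. Choose a regular $x_0\in\Pi$
with $\pi(x_0)=C\tau_0$, and set
\[
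t_j=\sum_i X_{ij}\omega_i,\qquad x_j=\frac{x_{j-1}+t_j}{b_j}.
\]
Each $x_j$ is a regular point of $\Pi$. Since $\fl{s/b}=\fl{\fl{s}/b}$
for real $s$ and positive integers $b$,
\[
\fl{\beta(x_j)}=
\fl{\frac{\fl{\beta(x_{j-1})}+\sum_i a_i(\beta)X_{ij}}{b_j}}.
\]
This is the recursion \eqref{carry}, and the initial values agree by
Lemma \ref{floor}. So $\kappa_j^\beta=\fl{\beta(x_j)}$ for all $\beta$
and $j$. By Lemma \ref{floor} again, $\kappa_j$ is the value of $k$ on
the coset $\pi(x_j)$.

Now $t_j$ is independent of the earlier digits and is uniform on a set
of representatives of $L/b_jL$. By Lemma \ref{step}, the conditional law
of $\pi(x_j)$ given those digits is the law of $Cu_jw$, for any
$w\in\pi(x_{j-1})$. The same lemma shows that the law of $Cu_jw$ depends
only on $Cw$. Thus $(\pi(x_j))$ and $(C\tau_j)$ are Markov chains with
the same starting point and the same transitions. Applying $k$ to both
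finishes the proof.
\end{proof}

Each coordinate of \eqref{carry} is a Markov chain on its own, which
gives the following.

\begin{cor}
Under repeated $b$-shuffles from any starting point, $k_\beta(\tau_j)$
is a Markov chain for every $\beta\in\Phi^+$. In particular
$\cdes(\tau_j)-1$ is the carries chain for $a_1X_1+\cdots+a_rX_r$.
\end{cor}

The shuffles have a formula like the one in \cite{BD}. Let $N(s)$ be the
number of solutions of $a_1n_1+\cdots+a_rn_r\le s$ in non-negative
integers.

\begin{prop}\label{formula}
If $x$ is regular, $w\in\pi(x)$ and $m\ge1$ is an integer, then
\begin{equation}\label{count}
\#\bigl((x+L)\cap mA\bigr)=N(m-1-k_\theta(w)).
\end{equation}
Furthermore,
\begin{equation}\label{Qb}
Q_b(u)=\frac{N(b-\cdes(u^{-1}))}{f\,b^r},\qquad Q_{b'}*Q_b=Q_{bb'}.
\end{equation}
\end{prop}

\begin{proof}
For \eqref{count} we may take $x\in\Pi$. Then $x+\sum n_i\omega_i$ lies
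in $mA$ exactly when all $n_i\ge0$ and
$\fl{\theta(x)}+\sum a_in_i\le m-1$. Now use Lemma \ref{floor}.

Next, $u\in\pi((y+t)/b)$ means that $uy+ut\in bA+bL$. Distinct points of
$bA$ are distinct modulo $bL$, so the number of such classes $t$ is
$\#((uy+L)\cap bA)$. As $u^{-1}\in\pi(uy)$, the formula for $Q_b$
follows from \eqref{count}.

Finally, let $t,t'$ be independent and uniform on representatives of
$L/bL$ and $L/b'L$. Then $((y+t)/b+t')/b'=(y+t+bt')/(bb')$, and $t+bt'$
is uniform modulo $bb'L$. By Lemma \ref{step}, $Q_{b'}*Q_b$ and
$Q_{bb'}$ give the same mass to each coset. Both are constant on cosets.
\end{proof}

By \eqref{Qb}, $Q_{b^j}$ is positive everywhere for large $j$. Hence the
support of $Q_b$ generates $W$.

The examples use one identity. For integers $F,S,e,g,g'$ and $q\ge1$
with $g'b=g+qe$,
\begin{equation}\label{round}
\fl{\frac{\fl{(F+qS)/b}+g'}{q}}=\fl{\frac{\fl{(F+g)/q}+S+e}{b}},
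\end{equation}
since both sides equal $\fl{(F+qS+g'b)/(qb)}$. We write $[E]$ for the
indicator of $E$.

\medskip\noindent{\it Remarks and examples:}
\begin{enumerate}
\item {\it Type $A_n$.} Let $W$ permute $\{0,\dots,n\}$, with
$\alpha_i(z)=z_i-z_{i-1}$ and the normalization $z_0=0$. Then $L=\Z^n$
and $A=\{0<z_1<\cdots<z_n<1\}$. Formula \eqref{Qb} becomes Fulman's
formula \cite{Fu} for a riffle shuffle of $n+1$ cards followed by a cut.

Each coset contains one permutation $w$ fixing $0$, and for $\pi(z)$
this permutation ranks the fractional parts of $z_1,\dots,z_n$. For
$z=(y+t)/b$ it ranks $n$ random digits, with ties broken by position.
This is the usual $b$-shuffle of $n$ cards. Since $k_\theta(w)$ is the
number of descents of $w(1)\cdots w(n)$, the $\theta$ coordinate of
Theorem \ref{main} is \textbf{(K1)}. The other coordinates say that the
carries of all the sums $X_i+X_{i+1}+\cdots+X_l$ together are the riffle
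shuffle chain on $S_n$.

\item {\it Type $BC_r$.} Here $W$ is the group of signed permutations
and $\theta=2\sum\alpha_i$. So $k_\theta=2\des-d_\theta$ is the carries
chain for $2X_1+\cdots+2X_r$, in every base. Now
$\des=\fl{(k_\theta+1)/2}$. For odd $b$, identity \eqref{round} with
$q=2$ and $g=g'=1$ shows that $\des(\tau_j)$ is the chain
\eqref{general} with all $v_i=1$ and $e=(b-1)/2$. Formula \eqref{Qb}
then gives the shuffle of \cite{BB}, and this is \textbf{(K2)}.

\item {\it Type $D_r$.} On signed permutations with an even number of
minus signs, the statistic
\begin{multline*}
[w(1)+w(2)<0]+[w(1)>w(2)]+2\sum_{i=2}^{r-2}[w(i)>w(i+1)]\\
+[w(r-1)>w(r)]-[w(r-1)+w(r)<0]
\end{multline*}
is the carries chain for $X_1+X_2+2X_3+\cdots+2X_{r-1}+X_r$.

\item {\it Type $G_2$.} Let $\alpha_1$ be short, abbreviate the product
of simple reflections $s_2s_1$ to $21$, and so on. List $k(w)$ in the
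order of the four sums in the introduction:
\[
\begin{array}{c|cccccc}
w&\mathrm{id}&1&21&121&2121&12121\\
k(w)&0000&1233&1223&1123&1122&0122\\ \hline
w&2&12&212&1212&21212&212121\\
k(w)&1112&0112&0111&0011&0001&1234
\end{array}
\]
The numbers $5827$ and $3946$ trace out the path
$21,\ 212,\ 212121,\ 12121$. By \eqref{Qb}, a $2$-shuffle is uniform on
$\mathrm{id},\ 212,\ 21212,\ 2121$. These match the carries from the
binary columns $(0,0)$, $(1,0)$, $(0,1)$, $(1,1)$.
\end{enumerate}

\section{Two Converses}\label{sec4}

This section proves Theorems \ref{conv} and \ref{ordinary}. Both
obstructions come from the stationary distribution, so they apply to
every method of shuffling. We use the fact that, if the steps of a
random walk generate a finite group, the averages of its laws at times
$1,\dots,j$ tend to the uniform distribution.

Let $W$ be an irreducible finite real reflection group of rank $r\ge2$.
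Define a quadratic form on $\R^{\Phi^+}$ by
\[
K(c)=\sum_{\alpha,\beta\in\Phi^+}
\Bigl(3-\frac{6}{\pi}\angle(\alpha,\beta)\Bigr)c_\alpha c_\beta
-\sum_{\beta\in\Phi^+}c_\beta^2 .
\]
For uniform $w$, the variables $d_\beta(w)$ have the joint law of the
indicators $[\beta(x)<0]$, with $x$ uniform on the unit sphere. Thus
$d_\alpha$ and $d_\beta$ differ with probability
$\angle(\alpha,\beta)/\pi$, and their covariance is
$1/4-\angle(\alpha,\beta)/(2\pi)$. Consequently
\begin{equation}\label{var}
K(c)=12\Var\Bigl(\sum_\beta c_\beta d_\beta(w)\Bigr)
-\sum_\beta c_\beta^2 .
\end{equation}

\begin{lemma}\label{signature}
If condition 2 of Theorem \ref{conv} holds, then $K$ has at most $r$
negative eigenvalues, counted with multiplicity.
\end{lemma}

\begin{proof}
We have $\kappa_j^\beta=\fl{a(\beta)\cdot Y/b^j}$, with $Y$ uniform on
$\{0,\dots,b^j-1\}^r$. So $\kappa_j$ converges in law to
$(\fl{a(\beta)\cdot U})_\beta$, where $U$ is uniform on $[0,1]^r$. This
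must be the law of $k(w)$ for uniform $w$.

Let $R=\{c\in\R^{\Phi^+}:\sum c_\beta a(\beta)=0\}$, a subspace of
codimension $r$. Fix $c\in R$ and take the inner product of both random
vectors with $-c$. With braces denoting fractional parts, this gives
\begin{equation}\label{law}
\sum_\beta c_\beta d_\beta(w)\quad\text{has the law of}\quad
\sum_\beta c_\beta\{a(\beta)\cdot U\}.
\end{equation}

We claim that any two of the vectors $a(\beta)$ are linearly
independent. Otherwise some $c\in R$ is supported on at most two roots
and has a positive entry. Two distinct positive roots are linearly
independent, so every pattern of signs on them occurs in some chamber.
The left side of \eqref{law} therefore equals $\sum\max(c_\beta,0)$ with
positive probability. The right side is always smaller than this, and
the claim follows.

For $\alpha\ne\beta$, the map
$x\mapsto(a(\alpha)\cdot x,a(\beta)\cdot x)$ is now a homomorphism from
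$\R^r/\Z^r$ onto $\R^2/\Z^2$. So the fractional parts in \eqref{law} are
uniform and pairwise independent, and the right side has variance
$\sum c_\beta^2/12$. By \eqref{var}, $K$ vanishes on $R$. A subspace on
which $K$ is negative definite meets $R$ only in $0$, and so has
dimension at most $r$.
\end{proof}

\begin{lemma}\label{dihedral}
For the dihedral group $I_2(m)$, the eigenvalues of $K$ are
\[
\frac{3}{m\sin^2(\pi l/2m)}-1,\qquad l=1,3,\dots,2m-1 .
\]
With the positive roots in angular order, the corresponding eigenvector
is $(1,\zeta,\dots,\zeta^{m-1})$, where $\zeta=e^{i\pi l/m}$.
\end{lemma}

\begin{proof}
The matrix of $K+I$ has entries $g(j-j')$, where $g(j)=3-6|j|/m$. Since
$g(j-m)=-g(j)$ for $0\le j\le m$, it is skew-circulant. So it has the
stated eigenvectors, with eigenvalues
$\lambda=\sum_{j=0}^{m-1}g(j)\zeta^j$. Using $\zeta^m=-1$,
\[
(1-\zeta)\lambda=-\frac6m\sum_{j=1}^m\zeta^j=-\frac{12\zeta}{m(1-\zeta)}.
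\]
Hence $\lambda=12/(m|1-\zeta|^2)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
Theorem \ref{main}, for a reduced root system of $W$, shows that 1
implies 2. By the classification \cite[Chapter 2]{Hu}, the groups which
are not Weyl groups are $I_2(m)$ for $m=5$ or $m\ge7$, $H_3$ and $H_4$.
By Lemma \ref{signature} it suffices to find more than $r$ negative
eigenvalues in each case.

\emph{Dihedral groups.} For $m=5$, the values $l=3,5,7$ give negative
eigenvalues, since $\sin^2(3\pi/10)=(3+\sqrt5)/8>3/5$. For $m\ge7$, the
interval $[m/2,3m/2]$ contains at least three odd integers $l$. For each
of them $\sin^2(\pi l/2m)\ge1/2>3/m$.

\emph{The group $H_4$.} The roots are the $120$ unit quaternions of the
binary icosahedral group \cite[Section 2.13]{Hu}. A binary dihedral
subgroup of order $20$ consists of two regular decagons in orthogonal
planes. The entry of $K$ at two orthogonal roots is zero. So on the ten
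positive roots in these decagons, $K$ is the direct sum of two copies of
the form for $I_2(5)$. It has at least six negative eigenvalues.

\emph{The group $H_3$.} Extend each $c$ to an odd function on $\Phi$.
Then
$\sum_{\Phi^+}c_\beta(d_\beta-\frac12)=\frac12\sum_\Phi c_\beta d_\beta$,
so \eqref{var} shows that $K$ is invariant under the action of $W$ on
odd functions. Let $G$ be the rotation group of the icosahedron. The
$30$ roots lie along its two-fold axes and form a single $G$-orbit.

The roots orthogonal to a given five-fold axis form a regular decagon.
Let $c$ be alternately $1$ and $-1$ around this decagon, and $0$
elsewhere. This function is odd, and $K(c)=5(3/5-1)<0$ by Lemma
\ref{dihedral} with $l=m=5$. The stabilizer of the axis in $G$ consists
of five rotations about it and five half-turns about roots of the
decagon. All of them fix $c$. So the span $E$ of the $G$-orbit of $c$ is
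a quotient of the permutation representation on the six five-fold axes.
That action is doubly transitive, so the representation is the sum of
the trivial one and an absolutely irreducible one of dimension $5$. No
non-zero odd function is $G$-invariant, so $E$ is irreducible of
dimension $5$. By Schur's lemma, $K$ is a multiple of $\sum c_\beta^2$
on $E$, and the multiple is negative. Thus $K$ has at least five
negative eigenvalues.
\end{proof}

\noindent{\it Remark:} In types $A$, $D$, $E$ the entries of $K$ are
$2\cos\angle(\alpha,\beta)$, so $K(c)=2|\sum c_\beta\beta|^2$. Since $K$
vanishes on $R$, it follows that $\beta=\sum a_i(\beta)\alpha_i$. In
these types the weights of Theorem \ref{main} are the only possible
ones. Note that Theorem \ref{conv} concerns all the roots together, and
makes no claim about a single statistic $k_\beta$.

\begin{proof}[Proof of Theorem \ref{ordinary}]
Types $A$ and $B$ are Examples 1 and 2 of Section \ref{sec3}.
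Conversely, suppose that $\des(\tau_j)$ has the form \eqref{general}.
Let $r$ be the rank of $W$. Put $s=e/(b-1)$, $M=\sum v_i$ and
$S=\sum v_iU_i$, with the $U_i$ independent and uniform on $[0,1]$.
Iterating \eqref{general} shows that $\kappa_j$ converges in law to
$\fl{S+s}$. So this is the law of $\des(w)$ for uniform $w$. The least
and greatest values of $\des(w)$ are $0$ and $r$, each with probability
$1/|W|$. In particular $0\le s<1$. For $0\le x\le1$,
\[
\PP(S<x)=\PP(S>M-x)=\frac{x^n}{n!\,v_1\cdots v_n}.
\]
If $s=0$, then $M=r+1$ and $|W|=n!\prod v_i$. If $s>0$, then $M=r$ and
$(1-s)^n=s^n$, so that $s=1/2$ and $|W|=2^nn!\prod v_i$.

Replacing a weight $v\ge2$ by the two weights $v-1$ and $1$ multiplies
$n!\prod v_i$ by $(n+1)(v-1)/v\ge1$. So $|W|\le(r+1)!$ in the first
case. In the second case, either all $v_i=1$ and $|W|=2^rr!$, or
comparison with the weights $(2,1,\dots,1)$ gives $|W|\le2^r(r-1)!$.

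The groups $E_6$, $E_7$, $E_8$, $F_4$, $H_3$, $H_4$ and $I_2(m)$ with
$m\ge5$ all have order greater than $2^rr!\ge(r+1)!$. For $r\ge4$, the
order $2^{r-1}r!$ of $D_r$ exceeds both $(r+1)!$ and $2^r(r-1)!$, and is
not $2^rr!$. Only types $A$ and $B$ remain.
\end{proof}

\section{Applications to the Carries Process}\label{sec5}

Return to a root system $\Phi$, and fix one base $b$. By Theorem
\ref{main} and Lemma \ref{cosets}, the vector of carries started at $0$
takes exactly $r!\,a_1\cdots a_r$ values, and its limiting distribution
on them is uniform. The $\theta$ coordinate of this statement is the
volume formula of Lam and Postnikov \cite{LP}.

To measure the speed of convergence, use the separation distance. For a
chain with law $P_j$ at time $j$ and stationary law $P_\infty$, this is
\[
\sep(j)=\max_x\Bigl(1-\frac{P_j(x)}{P_\infty(x)}\Bigr).
\]
In type $A$, Diaconis and Fulman \cite[Theorem 4.3]{DF1} computed it for
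the carries by means of total positivity. The following argument works
in every type.

\begin{theorem}\label{sep}
Start the shuffles at the identity and the carries at $0$.
\begin{enumerate}
\item For $j\ge1$, the chains $\tau_j$, $\kappa_j$ and $\kappa_j^\theta$
all have the same separation distance,
\[
\sep(j)=1-\frac{r!\,a_1\cdots a_r\;N(b^j-h+1)}{b^{jr}}.
\]
\item In each of the types $A$, $B$, $C$, $D$, $BC$, if $r\to\infty$ and
$b^j/(rh)\to c\in(0,\infty)$, then $\sep(j)\to1-e^{-1/(2c)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $m=b^j$. By Lemma \ref{floor}, the largest value of $\cdes$ is
$h-1$. The function $N$ is non-decreasing and $|W|=f\,r!\prod a_i$. So
\eqref{Qb} gives the formula for $\tau_j$. Applying a function to a
random variable cannot increase separation. It is therefore enough to
find a state at which $\kappa^\theta_j$ attains the same value.

Take the state $h-2$. Its stationary probability is
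$\PP(\sum a_iU_i>h-2)=1/(r!\prod a_i)$. Also
$\kappa_j^\theta=\fl{\sum a_iY_i/m}$, with the $Y_i$ independent and
uniform on $\{0,\dots,m-1\}$. In terms of $n_i=m-1-Y_i$, the event
$\kappa_j^\theta=h-2$ reads $\sum a_in_i\le m-h+1$. It has probability
$N(m-h+1)/m^r$, which proves part 1.

In type $A$ we have $h=r+1$ and $1-\sep(j)=\prod_{i=0}^{r-1}(1-i/m)$,
which tends to $e^{-1/(2c)}$. In the other types $h=2r+O(1)$. Some
$\nu\le3$ of the $a_i$ equal $1$ and the rest equal $2$. Sorting
solutions by the parities of the $\nu$ corresponding $n_i$ gives, for
$s\ge\nu$,
\[
N(s)=\sum_{\epsilon\in\{0,1\}^\nu}
\binom{\fl{(s-\sum\epsilon_i)/2}+r}{r}.
\]
Hence $1-\sep(j)$ is an average of $2^\nu$ products of the form
\[
\prod_{i=0}^{r-1}\Bigl(1-\frac{2i+O(1)}{m}\Bigr)
=\exp\Bigl(-\frac{r^2}{m}+o(1)\Bigr),
\]
and $r^2/m\to1/(2c)$.
\end{proof}

\section{Two Related Topics}\label{sec6}

The first topic removes the cut from the shuffle. The second begins with
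an arbitrary sum and builds a shuffle for it.

\subsection{Shuffling without the cut}

The dilated alcove $bA$ contains $b^r$ alcoves. Choose one uniformly,
write it as $uA+t$ with $u\in W$ and $t\in L_0$, and keep $u$. This is
Cellini's affine $b$-shuffle \cite{Ce,Fu}. Its circular descents are
again carries, in every base. The proof takes sections of a counting
function, in the spirit of Brenti and Welker \cite{BW}. Here the steps
multiply on the right.

\begin{theorem}\label{cellini}
Let $\sigma_0\in W$ and $\sigma_j=\sigma_{j-1}u_j$, where the $u_j$ are
independent affine $b$-shuffles. Then $\cdes(\sigma_j)-1$ is the base
$b$ carries chain for $a_1X_1+\cdots+a_rX_r$.
\end{theorem}

\begin{proof}
Fix $\sigma\in W$, and put $x=\sigma^{-1}y$ and $l=k_\theta(\sigma)$.
Let $m\ge1$. Each regular point of $bmA$ lies in exactly one of the
$b^r$ sets $m(uA+t)$. The number of points of $x+L$ in this set is the
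number of points of $u^{-1}x+L$ in $mA$. Since
$\sigma u\in\pi(u^{-1}x)$, formula \eqref{count} gives
\[
N(bm-1-l)=\sum_{(u,t)}N\bigl(m-1-k_\theta(\sigma u)\bigr).
\]
On the other hand, write $n_i=bn_i'+X_i$ with $0\le X_i<b$ in the
definition of $N$. This gives
\[
N(bm-1-l)=\sum_{X\in\{0,\dots,b-1\}^r}
N\Bigl(m-1-\fl{\frac{l+\sum a_iX_i}{b}}\Bigr).
\]
For $i\ge0$, the function $m\mapsto N(m-1-i)$ vanishes for $m\le i$ and
equals $1$ at $m=i+1$. These functions are therefore linearly
independent. So each $i$ occurs equally often as $k_\theta(\sigma u)$
and as $\fl{(l+\sum a_iX_i)/b}$. As this holds for every $\sigma$, the
theorem follows.
\end{proof}

\subsection{A shuffle for every sum}

Let $v_1,\dots,v_n$ be any positive integers and let $p$ be a common
multiple of them. A \emph{colored deck} $(w,c)$ has card $i$ in position
$w(i)$, with color $c_i\in\{0,\dots,p-1\}$. A \emph{colored $b$-shuffle}
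acts as follows.
\begin{itemize}
\item Card $i$ draws an independent uniform digit
$Y_i\in\{0,\dots,b-1\}$. Write $c_i+pY_i=bc_i'+\ell_i$ with
$0\le\ell_i<b$.
\item Card $i$ receives the color $c_i'$. The deck is sorted by the
labels $\ell_i$, and cards with equal labels keep their order.
\end{itemize}
Put $c_0=0$, $\epsilon_1=0$ and $\epsilon_i=[w(i-1)>w(i)]$ for $i\ge2$.
Define a weighted number of descents by
\[
F(w,c)=\sum_{i=1}^n
\Bigl(\epsilon_i+\bigl((c_i-c_{i-1}-\epsilon_i)\bmod v_i\bigr)\Bigr).
\]
It takes every value from $0$ to $\sum v_i-1$. When all $v_i=p$ the sum
telescopes to
\begin{equation}\label{flag}
F=c_n+p\des(w,c),
\end{equation}
where $\des(w,c)$ counts the $i<n$ with $(c_i,w(i))>(c_{i+1},w(i+1))$ in
lexicographic order. This is a flag descent number, whose relation to
slices of a cube is studied in \cite{HJ}.

\begin{theorem}\label{colored}
Take any colored deck $(w,c)$. Add $v_1Z_1+\cdots+v_iZ_i$ to $c_i$
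modulo $p$, with the $Z_i$ independent and uniform modulo $p$. Then
perform independent colored $b$-shuffles. The values of $F$ form the
base $b$ carries chain for $v_1X_1+\cdots+v_nX_n$, started at $F(w,c)$.
\end{theorem}

The initial recoloring does not change $F$, and does nothing when all
$v_i=p$.

\begin{proof}
Choose distinct $y_1,\dots,y_n\in(0,1)$ in the relative order $w$.
Encode the deck as the point $z$ of $T=\R^n/\Z^n$ with
$z_i=(c_i+y_i)/p$, and put $y_0=z_0=0$. If $z_i'=(z_i+Y_i)/b$, then
$pz_i'=c_i'+(\ell_i+y_i)/b$, so $z'$ encodes the shuffled deck. Thus a
shuffle replaces $z$ by a uniformly chosen solution of $bz'=z$ in $T$.

Define a homomorphism $\phi$ of $T$ onto itself by
$\phi(z)_i=(p/v_i)(z_i-z_{i-1})$. Its kernel is finite. Represent
$x=\phi(z)$ in $[0,1)^n$. Since $0<y_i-y_{i-1}+\epsilon_i<1$,
\[
v_ix_i=\bigl((c_i-c_{i-1}-\epsilon_i)\bmod v_i\bigr)
+(y_i-y_{i-1}+\epsilon_i).
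\]
Summing gives $\sum v_ix_i=F+y_n$, so $F=\fl{\sum v_ix_i}$.

Let $z^{(j)}$ be the point after $j$ shuffles and
$x^{(j)}=\phi(z^{(j)})$. The initial recoloring adds a uniform element
of $\ker\phi$. So $z^{(0)}$ is uniform on the fiber over $x^{(0)}$.
Suppose that, given $x^{(0)},\dots,x^{(j-1)}$, the point $z^{(j-1)}$ is
uniform on its fiber. Then $z^{(j)}$ is conditionally uniform on
$\{z:b\phi(z)=x^{(j-1)}\}$, a union of $b^n$ fibers of equal size. Hence
$x^{(j)}=(x^{(j-1)}+X)/b$, with $X$ uniform on $\{0,\dots,b-1\}^n$ and
independent of the earlier $x$'s, and $z^{(j)}$ is again conditionally
uniform on its fiber. As in the proof of Theorem \ref{main}, the numbers
$\lfloor\sum v_ix_i^{(j)}\rfloor$ obey the carries recursion.
\end{proof}

This covers every chain \eqref{general}, on the support of its
stationary distribution. Write $e/(b-1)=g/q$ with $q\ge1$, and apply
Theorem \ref{colored} to the weights $qv_i$. By \eqref{round} with
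$g'=g$, the statistic $\fl{(F+g)/q}$ is the required chain.

For the chains of Nakano and Sadahiro the result is a random walk on a
group. Let $\rho\ge1$ be rational, with $(b\mp1)/\rho$ an integer. Their
$(\pm b,n,\rho)$-carries process \cite[Section 1.2]{NS} is given by
\begin{align*}
\kappa_j&=\fl{\frac{\kappa_{j-1}+\sum_iX_{ij}+e}{b}},
&e&=(b-1)\Bigl(1-\frac1\rho\Bigr)&&\text{(base $b$)},\\
\kappa_j&=n-\fl{\frac{\kappa_{j-1}+\sum_iX_{ij}+e}{b}},
&e&=\frac{b+1}{\rho}-1&&\text{(base $-b$)}.
\end{align*}
Write $\rho=p/(p-g)$ in lowest terms, so that $0\le g<p$ and
$b\equiv\pm1\pmod p$. Their shuffling theorems treat integer $\rho$,
which is the case $g=p-1$. Define a colored $(-b)$-shuffle to be a
colored $b$-shuffle, after which the deck is reversed and each color $c$
is replaced by $p-1-c$.

\begin{cor}
For every such $\rho$, repeated colored $(\pm b)$-shuffles form a random
walk on $\Z_p\wr S_n$. From any starting deck,
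\[
\des(w,c)+[c_n\ge p-g]
\]
evolves as the $(\pm b,n,\rho)$-carries process.
\end{cor}

\begin{proof}
Since $p$ is prime to $b$, the labels $\ell_i$ are independent and
uniform whatever the colors are. Modulo $p$, the new color is
$c_i-\ell_i$ in base $b$ and $c_i-\ell_i-1$ in base $-b$. So each step
multiplies the deck by an independent element of $\Z_p\wr S_n$ with a
fixed law.

Take all $v_i=p$. By \eqref{flag}, the statistic in question is
$\fl{(F+g)/p}$. By Theorem \ref{colored}, a colored $b$-shuffle of any
deck takes $F$ to a variable distributed as $F'=\fl{(F+pS)/b}$, where
$S$ is a sum of $n$ random digits. In base $b$ we have $gb=g+pe$, and
\eqref{round} applies with $g'=g$. In base $-b$, \eqref{flag} shows that
the reversal takes $F'$ to $pn-1-F'$, and
\[
\fl{\frac{pn-1-F'+g}{p}}=n-\fl{\frac{F'+p-g}{p}}.
\]
Here $(p-g)b=g+pe$, and \eqref{round} applies with $g'=p-g$.
\end{proof}

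\end{document}
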